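# A partial-fraction proof of the $p$-adic Jensen formula and of homology growth in $\mathbb Z$-covers of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ueki's $p$-adic Jensen formula from two elementary identities, with a logarithmic error term. We deduce his growth formulas for the homology of cyclic branched covers of links, for every $\mathbb Z$-cover with nonzero Alexander polynomial and for all degrees. The two results usually quoted in this deduction, a Fox-type formula and Gelfond's estimate, are also proved.

## 1. Statements and earlier work

Let $v$ be a prime $p$ or $\infty$, and put $\mathbb C_\infty=\mathbb C$. Write $U_n$ for the $n$-th roots of unity in $\mathbb C_v$, and $U=\bigcup_n U_n$. For a nonzero Laurent polynomial $f=a\,t^s\prod_i(t-\alpha_i)$ over $\mathbb C_v$, with all $\alpha_i\neq0$, put
$$\mathsf M_v(f)=|a|_v\prod_i\max(1,|\alpha_i|_v).$$
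Implied constants never depend on $n$.

**Theorem A ($p$-adic Jensen formula).** *Let $0\ne f\in\mathbb C_p[t^{\pm1}]$, and let $E\subset \mathbb C_p$ be a finite set containing the zeros of $f$. Then*
$$\sum_{\zeta\in U_n\setminus E}\log|f(\zeta)|_p=n\log \mathsf M_p(f)+O(1+\operatorname{ord}_p n).$$

Take $E$ to be the zero set and divide by $n$. Since $\operatorname{ord}_pn\le\log_2n$, this gives Ueki's main theorem on polynomials [U1, Theorem 2.5]. The zeros may be transcendental or roots of unity, and $p$ may divide $n$.

Now let $L$ be a link in a rational homology $3$-sphere $M$, with compact exterior $X$. Let $X_\infty\to X$ be any connected $\mathbb Z$-cover, with deck generator $t$. Let $X_n$ be its subcover of degree $n$, and let $M_n\to M$ be the associated branched cover. The Alexander polynomial $A$ is the greatest common divisor of the zeroth Fitting ideal of $H_1(X_\infty)$ over $\Lambda=\mathbb Z[t^{\pm1}]$. Put $\tau_n=\#\operatorname{Tor}H_1(M_n;\mathbb Z)$.

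**Theorem B (homology growth).** *If $A\neq0$, then for every prime $p$,*
$$\log|\tau_n|_p=n\log\mathsf M_p(A)+O(1+\operatorname{ord}_pn).$$
*Moreover,*
$$\log\tau_n=n\log\mathsf M_\infty(A)+O\big((\log 2n)^8\big).$$
*In particular, $|\tau_n|_v^{1/n}\to\mathsf M_v(A)$ for every $v$.*

Restricting to those $n$ for which $H_1(M_n)$ is finite gives both halves of [U1, Theorem 3.3].

### Earlier work

The Euclidean limit for knots is due to González-Acuña and Short [GS] and Riley [R]. Silver and Williams [SW1] and Le [Le] treated links and covers with infinite homology. A $p$-adic Jensen formula goes back to Everest and Ní Fhlathúin [EF]. Silver and Williams applied it to $p$-torsion growth [SW2, §4]. Ueki [U1] stated the limits in the setting above, and later obtained versions for twisted homology of unbranched covers in all degrees [U2].

The difficulty in Theorem A comes from zeros $\alpha$ with $|\alpha|_p=1$. I know of three ways to handle them.

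1. Ueki's proof [U1, Lemmas 2.8–2.12] uses the Teichmüller representative of $\alpha$ and the exact value of $|1-\zeta|_p$ for every root of unity $\zeta$. It treats torsion $\alpha$ and the omitted terms separately. Pengo and Vallières [PV, Theorem 2.3] refine this argument to an exact formula.

2. For non-torsion $\alpha$, one can pass to a power of $\alpha$ close to $1$ and follow valuations under further powers. This gives the classical bound $|\alpha^n-1|_p\gg|n|_p$; compare [CEW, §6].

3. The shortest argument I know is that of Baker, Ih and Rumely [BIR], written for non-torsion $\alpha$. From the exact values of $|1-\zeta|_p$, they deduce that a disc of radius $r<1$ contains finitely many roots of unity. They then split the sum at radius $r$, take the limit of the averages, and let $r\to1$.

### What is new

The contribution is the proof. In §2, one partial-fraction identity bounds the whole product $\prod|\alpha-\zeta|_p$ from below by $|n|_p$ times its smallest factor. It then suffices to know that roots of unity do not accumulate, which follows from a one-line identity.

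This needs no residue fields, cyclotomic valuations, lifting of exponents or double limit. Torsion zeros and omitted terms need no separate treatment, and the error term comes with no extra work.

Section 3 replaces the formulas of Sakuma and Porti quoted in [U1] by a direct count, valid for every $\mathbb Z$-cover with $A\ne0$ and every degree. Section 4 is needed only for the Euclidean half of Theorem B. There the same partial-fraction identity reduces the problem to Gelfond's estimate. We prove a weak form of that estimate by a known method, so that no theorem on linear forms in logarithms is assumed.

## 2. Proof of Theorem A

Write $|\cdot|=|\cdot|_p$ and $S=U_n\setminus E$. We may assume $n>\#E$, so that $S$ is nonempty. The assertion is multiplicative in $f$. It holds for monomials because $\#S=n+O(1)$. So let $f=t-\alpha$ with $\alpha\in E$, and put
$$q(t)=\prod_{\zeta\in S}(t-\zeta),\qquad g(t)=\frac{t^n-1}{q(t)}.$$
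The sum to be estimated is $\log|q(\alpha)|$. If $|\alpha|>1$, then $|q(\alpha)|=|\alpha|^{\#S}$ and we are done. If $|\alpha|\le1$, then $|q(\alpha)|\le1$. It remains to show that $|q(\alpha)|\ge\delta|n|$ for a fixed $\delta>0$.

Every root of unity $\eta\ne1$ has a power $\omega$ of some prime order $\ell$, and
$$\ell=\sum_{j=0}^{\ell-1}(1-\omega^j)\in(1-\eta)\,\mathbb Z[\eta].\tag{1}$$
Hence $|1-\eta|\ge|\ell|\ge1/p$. Distinct roots of unity are therefore at distance at least $1/p$, so $\delta=\operatorname{dist}(\alpha,U\setminus\{\alpha\})$ is positive.

Differentiating $t^n-1=gq$ gives $n=\zeta g(\zeta)q'(\zeta)$ for $\zeta\in S$. The partial-fraction expansion of $1/q$ thus reads
$$\frac{n}{q(\alpha)}=\sum_{\zeta\in S}\frac{\zeta\, g(\zeta)}{\alpha-\zeta}.\tag{2}$$
Since $g(\zeta)$ is a product of differences of roots of unity, each term has absolute value at most $1/\delta$. The ultrametric inequality gives $|q(\alpha)|\ge\delta|n|$. ∎

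## 3. From polynomials to homology

For a knot in $S^3$, Fox's formula expresses $\#H_1(M_n)$, when finite, as a product of values of $A$. Theorem A then applies at once. The next proposition covers the general case. The idea of dividing by the image of the transfer is borrowed from Sakuma [S].

**Proposition.** *Suppose $A\ne0$. There are positive integers $b$ and $N$, with every root of unity that is a zero of $A$ lying in $U_N$, such that for every $n$,*
$$\tau_n=\frac{u\,k^{1-\rho}}{w}\,R_n,\qquad R_n=\Big|\prod_{\zeta\in U_n\setminus U_N}A(\zeta)\Big|_\infty .\tag{3}$$
*Here $k,\rho,w,u$ are integers depending on $n$, with $k\mid n$, $0\le\rho\le b$, $w\mid k^b$ and $1\le u=O(1)$.*

**Proof.** Put $H=H_1(X_\infty)$, $V=H_1(X_n)$ and $B=H_1(M_n)$.

*A square presentation.* The manifold $X$ has nonempty boundary and Euler characteristic $0$. It is therefore homotopy equivalent to a complex with one vertex, $r+1$ edges and $r$ faces. The chain complex of $X_\infty$ is $\Lambda^r\to\Lambda^{r+1}\to\Lambda$. Its last map is $(t^{a_0}-1,\dots,t^{a_r}-1)$, with $\gcd(a_i)=1$.

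Euclid's algorithm on the exponents gives a basis in which this map is $(t-1,0,\dots,0)$. Its kernel is free of rank $r$. Hence $H$ is the cokernel of a square matrix $P$, and we may take $A=\det P$.

*Choice of $b$ and $N$.* Since $A\ne0$ annihilates $H$, the number $b=1+\dim_{\mathbb Q}(H\otimes\mathbb Q)$ is finite. The Wang sequence gives an exact sequence of $\Lambda$-modules
$$0\to H/(t^n-1)H\to V\to\mathbb Z\to0,\tag{4}$$
where $t$ acts trivially on $\mathbb Z$. Thus $b_1(X_n)\le b$. The number of boundary tori of $X_n$ is at most $1+b_2(X_n)=b_1(X_n)$, so it is also at most $b$.

Choose $N$ divisible by $b!$ and by the order of each root of unity at which $A$ vanishes. Put
$$e=\gcd(n,N),\qquad k=n/e,\qquad \nu=\frac{t^n-1}{t^e-1}.$$
The zeros of $\nu$ are $U_n\setminus U_N$, and $\nu$ acts as multiplication by $k$ on anything fixed by $t^e$.

*Counting modulo $\nu$.* The group $H/\nu H$ is the cokernel of $P$ on the lattice $(\Lambda/\nu)^r$. Diagonalizing $t$ over $\mathbb C$ shows that this map has determinant $\prod_{\nu(\zeta)=0}\det P(\zeta)\ne0$. So $\#(H/\nu H)=R_n$. The snake lemma for multiplication by $\nu$ on (4) gives
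$$\#(V/\nu V)=kR_n.$$

The group $B$ is the quotient of $V$ by the lifted meridians, one on each boundary tori component. Both $t^{b!}$ and $t^n$ preserve every boundary torus, so $t^e$ does too. It acts on each as a deck transformation of a covering of tori, hence trivially on its homology. The lifted meridians are therefore killed by $k$ in $V/\nu V$. They generate a subgroup of some order $w\mid k^b$, and
$$\#(B/\nu B)=kR_n/w.$$

*Recovering the torsion.* Let $T=\operatorname{Tor}B$, so that $B/T\cong\mathbb Z^\rho$ with $\rho\le b$. On $B/T$ the map $\nu$ has finite cokernel and is therefore injective. Since $\nu(t^e-1)=0$, we get $t^e=1$ and $\nu=k$ on $B/T$. The snake lemma now gives
$$\#(B/\nu B)=k^\rho\,\#(T/\nu T).$$
This proves (3) with $u=\#(\nu T)$.

Finally, on $V$ the map $\nu$ is the projection to $H_1(X_e)$ followed by the transfer. Both maps send lifted meridians to sums of lifted meridians. So $\nu:B\to B$ factors through $H_1(M_e)$. Consequently $u\le\tau_e$, which is bounded because $e\mid N$. ∎

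**Proof of Theorem B for a prime $p$.** The factor $uk^{1-\rho}/w$ in (3) has $p$-adic valuation $O(1+\operatorname{ord}_pn)$. The product in (3) is the integer $\operatorname{Res}(\nu,A)$, so it may be computed in $\mathbb C_p$. Apply Theorem A with $f=A$ and $E=U_N\cup\{\text{zeros of }A\}$. ∎

**Remark.** Ueki's formulas for the Iwasawa invariant follow at once. When the groups $H_1(M_{p^r})$ are finite, $\mu_p=\lim_r p^{-r}\operatorname{ord}_p\tau_{p^r}$. Theorem B therefore gives
$$\log\mathsf M_p(A)=-\mu_p\log p.$$
Let $a$ be the leading coefficient of $A$ and $\alpha_i$ its zeros. With $h_p=\sum_i\log\max(1,|\alpha_i|_p)$, the $p$-adic entropy in [U1], this is the balance formula $-\log|a|_p=h_p+\mu_p\log p$.

## 4. The Euclidean half

In this section $|\cdot|$ is the complex absolute value. We need the following weak form of Gelfond's estimate. Its proof specializes Laurent's interpolation-determinant method [La] and the zero estimate of [LMN], with parameters chosen for brevity.

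**Lemma.** *For every algebraic $\alpha\in\mathbb C$ there is a constant $C>0$ such that*
$$|\alpha-\zeta|\ge\exp\big(-C(\log 2n)^8\big)$$
*for every root of unity $\zeta\ne\alpha$ of order $n$.*

**Proof.** This is clear if $|\alpha|\ne1$. If $\alpha$ has finite order $h$, then $|\alpha-\zeta|\ge4/(hn)$. So assume that $|\alpha|=1$, that $\alpha$ is not a root of unity, and that $n$ is large. Write $\zeta=e^{2\pi i m/n}$ with $0<m<n$ and $\gcd(m,n)=1$.

Let $D$ be an integer with $2\le D\le\sqrt n$. Implied constants in this proof depend only on $\alpha$. Put $x_{rs}=rm+sn$, and consider the matrix over $\mathbb Z[t]$ with entries
$$x_{rs}^{\,j}\,t^{lr}\qquad(0^0=1).$$
Its $J=D^4$ rows are indexed by $0\le j<D^3$ and $0\le l<D$. Its columns are indexed by $0\le r,s<2D^2$. Note that $0\le x_{rs}\le4D^2n\le4n^2$.

*Step 1: the rows are independent at $t=\alpha$.* Otherwise there are polynomials $P_l$ of degree less than $D^3$, not all zero, such that $\sum_lP_l(x_{rs})\alpha^{lr}=0$ for every column $(r,s)$. Let $I=\{l:P_l\ne0\}$ and
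$$\Delta(x)=\det\big(P_l(x+am)\,\alpha^{la}\big)_{0\le a<\#I,\ l\in I}.$$
The coefficient of $x^{\sum_I\deg P_l}$ is the product of the leading coefficients of the $P_l$ and the Vandermonde determinant of the distinct numbers $\alpha^l$. Hence $\Delta\ne0$ and $\deg\Delta<D^4$.

For $0\le r,s<D^2$, the matrix defining $\Delta(x_{rs})$ annihilates the vector $(\alpha^{lr})_{l\in I}$. These $D^4$ zeros $x_{rs}$ of $\Delta$ are distinct, because $\gcd(m,n)=1$ and $D^2\le n$. This is a contradiction.

*Step 2: a minor that is not too small at $\alpha$.* Choose a $J\times J$ minor $Q\in\mathbb Z[t]$ with $Q(\alpha)\ne0$. Its degree is at most $2D^7$. The absolute values of its coefficients sum to at most $J!\,(4n^2)^{D^7}=n^{O(D^7)}$.

Fix a positive integer $d$ such that $d\alpha$ is an algebraic integer. Then $d^{\deg Q}Q(\alpha)$ is a nonzero algebraic integer in $\mathbb Q(\alpha)$, and all its conjugates are bounded by $n^{O(D^7)}$. Its norm has absolute value at least $1$, so
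$$|Q(\alpha)|\ge n^{-cD^7}.\tag{5}$$
Since $|\alpha|=|\zeta|=1$, the bounds on the degree and coefficients also give
$$|Q(\alpha)-Q(\zeta)|\le n^{cD^7}|\alpha-\zeta|.\tag{6}$$
Here $c=c(\alpha)\ge1$ is taken large enough for (5), (6) and (7) below.

*Step 3: the minor is very small at $\zeta$.* Let $y_1,\dots,y_J$ be the values $x_{rs}$ in the chosen columns. The entire function
$$F(z)=\det\big((zy_h)^j\,e^{2\pi i\,l z y_h/n}\big)_{(j,l),\,h}$$
satisfies $F(1)=Q(\zeta)$. In the Taylor expansion of any row, the coefficient of $z^a$ is a multiple of $(y_1^a,\dots,y_J^a)$. By multilinearity, only terms with $J$ distinct exponents $a$ contribute to $F$. So $F$ vanishes at $0$ to order at least $J(J-1)/2\ge D^8/4$.

On $|z|=2$, every entry is bounded by $(8n^2)^{D^3}e^{16\pi D^3}$, so $|F(z)|\le n^{O(D^7)}$. The maximum principle gives
$$|Q(\zeta)|\le2^{-D^8/4}\,n^{cD^7}.\tag{7}$$

Take $D=\lceil12c\log_2n\rceil$, which is at most $\sqrt n$ for large $n$. Then (7) and (5) give $|Q(\zeta)|\le n^{-2cD^7}\le\frac12|Q(\alpha)|$. By (5) and (6), $|\alpha-\zeta|\ge\frac12n^{-2cD^7}$, as required. ∎

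**Proof of Theorem B for $v=\infty$.** By (3), $\log\tau_n=\log R_n+O(\log2n)$. Define $q$ and $g$ as in §2, with $S=U_n\setminus U_N$ and $n>N$. Thus $g=t^e-1$, where $e=\gcd(n,N)$. After factoring $A$, it suffices to show for each zero $\alpha$ of $A$ that
$$\log|q(\alpha)|=n\log\max(1,|\alpha|)+O\big((\log2n)^8\big).$$

If $g(\alpha)\ne0$, then $q(\alpha)=(\alpha^n-1)/g(\alpha)$. Since there are only finitely many possible $g$, this settles the case $|\alpha|>1$.

If $|\alpha|\le1$, then $q=1+t^e+\dots+t^{n-e}$ gives $|q(\alpha)|\le n$. The right side of (2) has at most $n$ terms, and $|g(\zeta)|\le2$. Therefore
$$|q(\alpha)|\ge\tfrac12\operatorname{dist}(\alpha,S).$$
Every element of $S$ differs from $\alpha$ and has order at most $n$, so the Lemma completes the proof. ∎

## References

- [BIR] M. Baker, S. Ih and R. Rumely, *A finiteness property of torsion points*, Algebra Number Theory 2 (2008); arXiv:math/0509485.
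- [CEW] V. Chothi, G. Everest and T. Ward, *$S$-integer dynamical systems: periodic points*, J. Reine Angew. Math. 489 (1997).
- [EF] G. Everest and B. Ní Fhlathúin, *The elliptic Mahler measure*, Math. Proc. Cambridge Philos. Soc. 120 (1996).
- [GS] F. González-Acuña and H. Short, *Cyclic branched coverings of knots and homology spheres*, Rev. Mat. Univ. Complut. Madrid 4 (1991).
- [La] M. Laurent, *Linear forms in two logarithms and interpolation determinants*, Acta Arith. 66 (1994).
- [LMN] M. Laurent, M. Mignotte and Yu. Nesterenko, *Formes linéaires en deux logarithmes et déterminants d'interpolation*, J. Number Theory 55 (1995).
- [Le] T. Le, *Homology torsion growth and Mahler measure*, Comment. Math. Helv. 89 (2014).
- [PV] R. Pengo and D. Vallières, *Spanning trees in $\mathbb Z$-covers of a finite graph and Mahler measures*, arXiv:2310.15619.
- [R] R. Riley, *Growth of order of homology of cyclic branched covers of knots*, Bull. London Math. Soc. 22 (1990).
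- [S] M. Sakuma, *On the polynomials of periodic links*, Math. Ann. 257 (1981).
- [SW1] D. Silver and S. Williams, *Mahler measure, links and homology growth*, Topology 41 (2002).
- [SW2] D. Silver and S. Williams, *Torsion numbers of augmented groups with applications to knots and links*, Enseign. Math. 48 (2002); arXiv:math/0202197.
- [U1] J. Ueki, *$p$-adic Mahler measure and $\mathbb Z$-covers of links*, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1702.03819.
- [U2] J. Ueki, *Profinite rigidity for twisted Alexander polynomials*, arXiv:1909.01334.
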